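\documentclass[reqno,oneside,10pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\ot}{\otimes}
\newcommand{\tr}{\triangleright}
\newcommand{\prho}{\overline{\rho}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Alg}{\operatorname{Alg}}
\newcommand{\psmash}{\underline{A\# H}}
\newcommand{\psplit}{A\underline{\otimes}K}
\newcommand{\bk}[1]{\langle #1\rangle}
\newcommand{\sk}[2]{\langle\!\langle #1\,|\,#2\rangle\!\rangle}

\title[Hopf Algebroids by Restriction]{Hopf Algebroids for Partial Actions by Restriction to an Idempotent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Batista and Vercruysse proved that, on a commutative algebra, partial actions of cocommutative Hopf algebras and partial coactions of commutative Hopf algebras give rise to Hopf algebroids, and that the two constructions are dual to each other. We give a short, self-contained proof. The first Hopf algebroid is a corner of an ordinary smash product, the second represents a full subgroupoid of an ordinary action groupoid, and both inherit their axioms and their pairing from the global case.
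\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

When a group acts on a set $Y$, it acts partially on every subset $X\subseteq Y$, and every partial action arises in this way \cite{KL}. The groupoid of the partial action \cite{Aba,KL} then consists of those arrows of the action groupoid of $Y$ which begin and end in $X$. Seen from this angle, its axioms need no verification, because a full subcategory of a groupoid is a groupoid.

Partial actions and coactions of Hopf algebras were introduced by Caenepeel and Janssen \cite{CJ}, and the counterpart of the above groupoid was found by Batista and Vercruysse \cite{BV}. Their main result concerns a commutative algebra $A$ and has three parts. If a cocommutative Hopf algebra $H$ acts partially on $A$, then the partial smash product $\psmash$ is a Hopf algebroid. If a commutative Hopf algebra $K$ coacts partially on $A$, then the reduced tensor product $\psplit$ is a commutative Hopf algebroid. If action and coaction are related by a dual pairing, then there is a skew pairing between the two. These are Theorems 3.5, 4.17 and 4.22 in the arXiv version of \cite{BV}, where Theorem 4.20 adds a converse to the second part. The proofs in \cite{BV}, which are the only ones we know of, start from formulas for the structure maps and check the axioms one at a time by computing with the partial (co)action.

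The purpose of this note is to replace those computations by the argument of the first paragraph. We write $A=eB$, where $B$ is a commutative algebra with a global (co)action and $e$ is an idempotent, playing the role of the characteristic function of $X$. In the proof of the three parts, the axioms of a partial (co)action serve only to construct $B$.

The ingredients are known. The algebra $B$ is, up to a unit, the globalization of Alves and Batista \cite{AB1,AB2}, which extends that of Dokuchaev and Exel \cite{DE}; see \cite{SV,CP} for later developments. Alves and Batista also related $\psmash$ to $B\# H$ by a Morita context \cite{AB1}, and deduced a partial Blattner--Montgomery theorem from the global one by cutting down with idempotents \cite{AB2}. This is the closest precedent for our method. The global Hopf algebroids are classical: $B\# H$ is a special case of the constructions of Lu \cite{Lu} and Brzezi\'nski and Militaru \cite{BM}, and $B\ot K$ is the split Hopf algebroid \cite[Appendix A1]{Rav}. What we add is the observation that the whole Hopf algebroid structure and the skew pairing pass to the restriction. The globalizations and the global cases are short, and we include their proofs.

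After fixing definitions in Section~\ref{se:prelim}, we show in Section~\ref{se:actions} that $\psmash$ is a Hopf algebroid because it equals $e(B\# H)e$. Section~\ref{se:coactions} treats $\psplit$, the converse, and the skew pairing. For the converse, one hypothesis that is implicit in \cite{BV} has to be spelled out (Remark~\ref{re:section}). Section~\ref{se:conclusions} summarizes the two constructions.

\section{Preliminaries: Hopf algebroids and partial (co)actions}\label{se:prelim}

\subsection{Algebraic structures}

We work over a field $\Bbbk$. Algebras, subalgebras and algebra maps are unital; a linear map that is only required to preserve products is called multiplicative. Throughout, $A$ and $B$ are commutative algebras, $H$ is a cocommutative Hopf algebra and $K$ is a commutative Hopf algebra. In particular, their antipodes satisfy $S^2=I$.

\subsubsection*{Hopf algebroids}

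Let $L$ be an algebra and let $s,t:B\to L$ be algebra maps with commuting images. There are two $B$-bimodule structures on $L$, in which $a\cdot x\cdot b$ is respectively $s(a)t(b)x$ and $xs(a)t(b)$. We write $\ot^l$ and $\ot^r$ for the corresponding tensor products over $B$. The \emph{Takeuchi products}
\begin{align*}
L\times^l L&=\Big\{\textstyle\sum x_i\ot^l y_i \ \Big|\ \sum x_it(b)\ot^l y_i=\sum x_i\ot^l y_is(b)\ \text{ for all } b\in B\Big\},\\
L\times^r L&=\Big\{\textstyle\sum x_i\ot^r y_i \ \Big|\ \sum t(b)x_i\ot^r y_i=\sum x_i\ot^r s(b)y_i\ \text{ for all } b\in B\Big\}
\end{align*}
are algebras under factorwise multiplication. A \emph{Hopf algebroid} structure on $L$ consists of $B$-coring structures $(\Delta_l,\epsilon_l)$ and $(\Delta_r,\epsilon_r)$ on the two bimodules and an anti-algebra map $\Ss:L\to L$, subject to the following conditions.
\begin{enumerate}
\item[(HA1)] $\Delta_l$ and $\Delta_r$ are algebra maps into $L\times^lL$ and $L\times^rL$.
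\item[(HA2)] $\epsilon_l(1)=\epsilon_r(1)=1$, and for $u\in\{s,t\}$ and $x,y\in L$,
\[
\epsilon_l(xy)=\epsilon_l\big(x\,u(\epsilon_l(y))\big),\qquad \epsilon_r(xy)=\epsilon_r\big(u(\epsilon_r(x))\,y\big).
\]
\item[(HA3)] $(\Delta_l\ot I)\Delta_r=(I\ot\Delta_r)\Delta_l$ and $(\Delta_r\ot I)\Delta_l=(I\ot\Delta_l)\Delta_r$.
\item[(HA4)] $\Ss s=t$, $\ \Ss t=s$, $\ \mu(\Ss\ot I)\Delta_l=t\epsilon_r$ and $\mu(I\ot\Ss)\Delta_r=s\epsilon_l$, where $\mu$ is the multiplication.
\end{enumerate}
This is the definition of \cite{Bohm} and \cite[\S2.1]{BV} in the case $s_l=t_r=s$ and $t_l=s_r=t$, which is the one that occurs in the theorems. The identities such as $s_l\epsilon_lt_r=t_r$ required there follow from the bilinearity and unitality of the counits. When $s=t$ we omit these maps from the notation.

A Hopf algebroid $\Lambda$ is \emph{commutative} if it is commutative as an algebra and its two coring structures are one and the same $(\Delta,\epsilon)$. All structure maps are then algebra maps. By the Yoneda lemma, such a structure is the same as a groupoid with objects $\Alg(B,R)$ and arrows $\Alg(\Lambda,R)$, natural in the commutative algebra $R$ \cite[Appendix A1]{Rav}. Here an arrow $\gamma$ goes from $\gamma s$ to $\gamma t$, the product ``$\gamma$, then $\gamma'$'' is $\gamma\gamma'=\mu(\gamma\ot\gamma')\Delta$, and identities and inverses are given by $\epsilon$ and $\Ss$.

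For example, let $B$ be a $K$-comodule algebra with coaction $\delta$. An algebra map $B\ot K\to R$ is a pair $(\omega,g)\in\Alg(B,R)\times\Alg(K,R)$, and the group $\Alg(K,R)$ acts on $\Alg(B,R)$ by $\omega g=(\omega,g)\delta$. The action groupoid has arrows $(\omega,g):\omega\to\omega g$, products $(\omega,g)(\omega g,g')=(\omega,gg')$ and inverses $(\omega,g)^{-1}=(\omega g,g^{-1})$. It is represented by the \emph{split Hopf algebroid} $B\ot K$, with
\begin{equation}\label{eq:split}
\begin{gathered}
s(b)=b\ot1,\qquad t=\delta,\qquad \Delta(b\ot\xi)=(b\ot\xi_{(1)})\ot_B(1\ot\xi_{(2)}),\\
\epsilon(b\ot\xi)=b\epsilon(\xi),\qquad \Ss(b\ot\xi)=\delta(b)(1\ot S(\xi)).
\end{gathered}
\end{equation}

\subsubsection*{Pairings}

A \emph{dual pairing} is a linear map $\bk{-,-}:H\ot K\to\Bbbk$ with
\begin{gather*}
\bk{hk,\xi}=\bk{h,\xi_{(1)}}\bk{k,\xi_{(2)}},\qquad \bk{1,\xi}=\epsilon(\xi),\\
\bk{h,\xi\zeta}=\bk{h_{(1)},\xi}\bk{h_{(2)},\zeta},\qquad \bk{h,1}=\epsilon(h).
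\end{gather*}
It may be degenerate. Now let $\Lambda$ and $L$ be Hopf algebroids over $B$, where $\Lambda$ is commutative and $L$ has $s=t$. A \emph{skew pairing} \cite{Sch} of the underlying left bialgebroids is a linear map $\sk{-}{-}:\Lambda\ot L\to B$ such that, for $x,y\in\Lambda$, $\ell,m\in L$ and $b\in B$,
\begin{enumerate}
\item[(SP1)] $\sk{s(b)x}{\ell}=b\sk{x}{\ell}=\sk{x}{b\ell}$ and $\sk{t(b)x}{\ell}=\sk{x}{\ell b}$;
\item[(SP2)] $\sk{x}{\ell m}=\sk{x_{(1)}}{\ell\,\sk{x_{(2)}}{m}}$;
\item[(SP3)] $\sk{xy}{\ell}=\sk{x\,s(\sk{y}{\ell_{(1)}})}{\ell_{(2)}}$, where $\Delta_l(\ell)=\ell_{(1)}\ot^l\ell_{(2)}$;
\item[(SP4)] $\sk{x}{1}=\epsilon(x)$ and $\sk{1}{\ell}=\epsilon_l(\ell)$.
\end{enumerate}
The first axiom is usually written $\sk{s(a)t(b)xs(c)t(d)}{\ell}f=a\sk{x}{s(c)t(f)\ell s(d)t(b)}$, which is equivalent to (SP1) under our assumptions on $\Lambda$ and $L$.

\subsection{Partial actions and coactions}

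\begin{defi}[\cite{CJ}]
A \emph{partial action} of $H$ on $A$ is a linear map $H\ot A\to A$, $h\ot a\mapsto h\cdot a$, satisfying
\begin{enumerate}
\item[(PA1)] $1\cdot a=a$;
\item[(PA2)] $h\cdot(ab)=(h_{(1)}\cdot a)(h_{(2)}\cdot b)$;
\item[(PA3)] $h\cdot(k\cdot a)=(h_{(1)}\cdot1_A)(h_{(2)}k\cdot a)$.
\end{enumerate}
Give $A\ot H$ the product $(a\ot h)(b\ot k)=a(h_{(1)}\cdot b)\ot h_{(2)}k$. The \emph{partial smash product} is $\psmash=(A\ot H)(1_A\ot1)$, and we put $a\# h=(a\ot h)(1_A\ot 1)$.
\end{defi}

\begin{defi}[\cite{CJ}]
A \emph{partial coaction} of $K$ on $A$ is a linear map $\prho:A\to A\ot K$ satisfying
\begin{enumerate}
\item[(PC1)] $(I\ot\epsilon)\prho(a)=a$;
\item[(PC2)] $\prho(ab)=\prho(a)\prho(b)$;
\item[(PC3)] $(\prho\ot I)\prho(a)=(\prho(1_A)\ot1)\,(I\ot\Delta)\prho(a)$.
\end{enumerate}
It is \emph{global}, that is, it makes $A$ an ordinary comodule algebra, exactly when $\prho(1_A)=1_A\ot1$. The \emph{reduced tensor product} is $\psplit=\prho(1_A)(A\ot K)$.
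\end{defi}

The symmetry conditions imposed in \cite{BV} hold automatically under our commutativity assumptions.

\section{Partial actions of cocommutative Hopf algebras}\label{se:actions}

A \emph{globalization} of a partial action on $A$ will mean a commutative $H$-module algebra $(B,\tr)$ with an idempotent $e$ such that $A=eB$ as an algebra, and $h\cdot a=e(h\tr a)$ for $a\in A$. The construction in the first lemma is taken from \cite{AB1}.

\begin{lemma}\label{le:globact}
Every partial action of $H$ on $A$ has a globalization.
\end{lemma}

\begin{proof}
The convolution algebra $\Hom(H,A)$ is commutative, and it is an $H$-module algebra under $(k\tr f)(h)=f(hk)$. Define $\varphi:A\to\Hom(H,A)$ by $\varphi(a)(h)=h\cdot a$, and let $e=\varphi(1_A)$. The three axioms say, in order, that $\varphi$ is split by evaluation at $1$, that $\varphi$ is multiplicative, and that
\[
\varphi(k\cdot a)=e\,(k\tr\varphi(a)).
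\]
The subalgebra $B$ generated by $H\tr\varphi(A)$ is $H$-stable. Multiplication by the idempotent $e$ is multiplicative, fixes $\varphi(A)$, and sends $1$ and the generators of $B$ into $\varphi(A)$. Hence $eB=\varphi(A)$, which we identify with $A$.
\end{proof}

Let $B$ be any commutative $H$-module algebra. We write $bh$ for the element $b\ot h$ of the ordinary smash product $B\# H$. This algebra is generated by the algebras $B$ and $H$, subject to either of the equivalent relations
\begin{equation}\label{eq:rel}
hb=(h_{(1)}\tr b)h_{(2)},\qquad h_{(1)}bS(h_{(2)})=h\tr b.
\end{equation}
As in \cite{BS}, we use the antipode to obtain its right-handed structure from the left-handed one.

\begin{lemma}\label{le:global}
$L=B\# H$ is a Hopf algebroid over $B$, with $s=t$ the inclusion and
\begin{gather*}
\Delta_l(bh)=bh_{(1)}\ot^l h_{(2)},\qquad \Delta_r(bh)=bh_{(1)}\ot^r h_{(2)},\\
\epsilon_l(bh)=b\epsilon(h),\qquad \epsilon_r(bh)=S(h)\tr b,\qquad \Ss(bh)=S(h)b.
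\end{gather*}
\end{lemma}

\begin{proof}
The coring $(L,\Delta_l,\epsilon_l)$ is the coalgebra $H$ with scalars extended to $B$. By cocommutativity,
\[
h_{(1)}b\ot^l h_{(2)}=(h_{(1)}\tr b)h_{(2)}\ot^l h_{(3)}=h_{(1)}\ot^l h_{(2)}b .
\]
Thus $\Delta_l$ restricts to algebra maps from $H$ and from $B$ into $L\times^lL$. The first equality says that these respect \eqref{eq:rel}, so $\Delta_l$ is an algebra map. Next, $B$ is an $L$-module under $(bh)\tr c=b(h\tr c)$, and $\epsilon_l(x)=x\tr1$. Therefore $\epsilon_l(xy)=x\tr\epsilon_l(y)=\epsilon_l(x\epsilon_l(y))$. This proves the left halves of (HA1) and (HA2).

Reversing products and applying $b\mapsto b$, $h\mapsto S(h)$ turns $h_{(1)}bS(h_{(2)})$ into $h_{(2)}bS(h_{(1)})$, which is the same element. So $\Ss$ respects \eqref{eq:rel}, and it is an anti-automorphism with $\Ss^2=I$ that fixes $B$. It interchanges left and right multiplication by $B$. Hence $(\Ss\ot\Ss)\Delta_l\Ss$ and $\epsilon_l\Ss$ form a coring for $\ot^r$ which satisfies the right halves of (HA1) and (HA2). The former is an algebra map sending $b$ to $b\ot^r1$ and $h$ to $h_{(1)}\ot^rh_{(2)}$, so it is $\Delta_r$. The latter sends $bh$ to $(S(h)b)\tr1$, so it is $\epsilon_r$.

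In each identity of (HA3), both sides send $bh$ to the class of $bh_{(1)}\ot h_{(2)}\ot h_{(3)}$. What remains of (HA4) reads $S(h_{(1)})bh_{(2)}=S(h)\tr b$, which is \eqref{eq:rel} for $S(h)$, and $bh_{(1)}S(h_{(2)})=b\epsilon(h)$.
\end{proof}

The next lemma is the key step. It works because, when $s=t$, an idempotent of the base is a grouplike element fixed by the antipode.

\begin{lemma}\label{le:corner}
Let $L$ be a Hopf algebroid over $B$ with $s=t$, and let $e\in B$ be an idempotent. Then the structure maps of $L$ restrict to a Hopf algebroid structure on $eLe$ over $eB$.
\end{lemma}

\begin{proof}
The projection $x\mapsto exe$ makes $eLe$ a direct summand of $L$ for left and right multiplication by $B$, and on this summand $B$ acts through $eB$. So the double and triple tensor products of $eLe$ over $eB$, formed with $\ot^l$ or $\ot^r$, embed in those of $L$ over $B$.

For $\Delta=\Delta_l$ or $\Delta_r$ we have $\Delta(e)=e\ot1=e\ot e$, and therefore
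\[
\Delta(exe)=ex_{(1)}e\ot ex_{(2)}e .
\]
Moreover $\Ss(exe)=e\Ss(x)e$, and both counits map $eLe$ into $eB$ by $B$-linearity. So all structure maps restrict. They preserve the new unit, since $\Delta(e)=e\ot e$ and $\epsilon_l(e)=\epsilon_r(e)=\Ss(e)=e$. Every other axiom is an identity that already holds for $L$.
\end{proof}

\begin{thm}\label{th:smash}
Let the cocommutative Hopf algebra $H$ act partially on the commutative algebra $A$. Then $\psmash$ is a Hopf algebroid over $A$, with $s(a)=t(a)=a\#1$ and
\begin{gather*}
\Delta_l(a\# h)=(a\# h_{(1)})\ot^l(1_A\# h_{(2)}),\qquad \Delta_r(a\# h)=(a\# h_{(1)})\ot^r(1_A\# h_{(2)}),\\
\epsilon_l(a\# h)=a(h\cdot1_A),\qquad \epsilon_r(a\# h)=S(h)\cdot a,\qquad \Ss(a\# h)=(S(h_{(2)})\cdot a)\# S(h_{(1)}).
\end{gather*}
For every globalization $(B,e)$, it is the corner $e(B\# H)e$.
\end{thm}

\begin{proof}
Take a globalization, which exists by Lemma~\ref{le:globact}, and let $L=B\# H$. For $a,b\in A$ we have $a(h\tr b)=a(h\cdot b)$, so the product of $L$ restricts on $eL=A\ot H$ to the product that defines $\psmash$. Hence
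\[
\psmash=eLe,\qquad a\# h=ahe,
\]
and this is a Hopf algebroid by Lemmas~\ref{le:global} and~\ref{le:corner}. It remains to read off the formulas. Both comultiplications send $ahe$ to $ah_{(1)}e\ot eh_{(2)}e$. Further, $\epsilon_l(ahe)=a(h\tr e)$ and $\Ss(ahe)=eS(h)a=(1_A\# S(h))(a\#1)$. Finally, $\epsilon_r(ahe)=\epsilon_l(eS(h)a)=e(S(h)\tr a)$.
\end{proof}

\section{Partial coactions of commutative Hopf algebras}\label{se:coactions}

\subsection{The Hopf algebroid of a partial coaction}

A \emph{globalization} of a partial coaction on $A$ will mean a commutative $K$-comodule algebra $(B,\delta)$ with an idempotent $e$ such that $A=eB$ as an algebra, and $\prho(a)=(e\ot1)\delta(a)$ for $a\in A$. Here we follow \cite{AB2}.

\begin{lemma}\label{le:globcoact}
Every partial coaction of $K$ on $A$ has a globalization.
\end{lemma}

\begin{proof}
Let $E=A\ot K$, a commutative comodule algebra under $\delta=I\ot\Delta$. Write $\varphi$ for $\prho$ regarded as a map $A\to E$, and let $e=\varphi(1_A)$. By the three axioms, $\varphi$ is injective and multiplicative, and
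\[
(\varphi\ot I)\prho(a)=(e\ot1)\,\delta(\varphi(a)).
\]
The subcomodule $V$ generated by $\varphi(A)$ is spanned by the elements $(I_E\ot f)\delta(\varphi(a))$ with $f\in K^*$. Applying $I_E\ot f$ to the displayed identity gives $eV\subseteq\varphi(A)$. The subalgebra $B$ generated by $V$ is a subcomodule, and $eB=\varphi(A)$ as in Lemma~\ref{le:globact}.
\end{proof}

\begin{thm}\label{th:split}
Let the commutative Hopf algebra $K$ coact partially on the commutative algebra $A$, and put $p=\prho(1_A)$. Then $\psplit$ is a commutative Hopf algebroid over $A$, with
\begin{gather*}
s(a)=p(a\ot1),\qquad t=\prho,\qquad \Delta(p(a\ot\xi))=p(a\ot\xi_{(1)})\ot_Ap(1_A\ot\xi_{(2)}),\\
\epsilon(p(a\ot\xi))=a\epsilon(\xi),\qquad \Ss(p(a\ot\xi))=\prho(a)(1_A\ot S(\xi)).
\end{gather*}
For every globalization $(B,e)$, it is the quotient of the split Hopf algebroid $B\ot K$ along $b\mapsto eb$ and $x\mapsto px$. The partial coaction is global if and only if $\psplit=A\ot K$, in which case this is the split Hopf algebroid.
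\end{thm}

\begin{proof}
Take a globalization, which exists by Lemma~\ref{le:globcoact}. In the split Hopf algebroid $\Lambda=B\ot K$ we have
\[
p=s(e)t(e),\qquad \psplit=p\Lambda .
\]
Regard $A$ as $B/(1-e)$ and $p\Lambda$ as $\Lambda/(1-p)$. In the action groupoid over $R$, the set $\Alg(A,R)$ consists of the objects $\omega$ with $\omega(e)=1$, and $\Alg(p\Lambda,R)$ consists of the arrows $\gamma$ with $\gamma(s(e))\gamma(t(e))=1$. A product of idempotents equals $1$ only if each of them does, so these are exactly the arrows with both ends in $\Alg(A,R)$. They form a full subgroupoid, naturally in $R$. Hence $p\Lambda$ is a commutative Hopf algebroid over $A$, with the structure maps induced by \eqref{eq:split}. These are the stated ones, because $p\delta(a)=\prho(a)$ for $a\in A$.

Finally, $p(A\ot K)=A\ot K$ if and only if $p=1_A\ot1$, and then the formulas reduce to \eqref{eq:split}.
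\end{proof}

\subsection{A converse: the dual Kellendonk--Lawson theorem}

\begin{defi}[\cite{BV}]
Let $\Lambda$ be a commutative Hopf algebroid over $A$. An algebra map $F:K\to\Lambda$ is \emph{dual star injective} if
\begin{enumerate}
\item[(DS1)] it is a morphism of Hopf algebroids: $\Delta(F(\xi))=F(\xi_{(1)})\ot_AF(\xi_{(2)})$, $\ \epsilon(F(\xi))=\epsilon(\xi)1_A$ and $\Ss F=FS$;
\item[(DS2)] the algebra map $\Pi:A\ot K\to\Lambda$, $a\ot\xi\mapsto s(a)F(\xi)$, is surjective and has a multiplicative, $A\ot K$-linear section $\sigma$.
\end{enumerate}
\end{defi}

\begin{remark}\label{re:section}
The linearity of $\sigma$ is not listed in the definition in \cite{BV}, but it is used at the start of the proof given there, and it cannot be omitted. Indeed, take $A=\Lambda=\Bbbk$, any $K\neq\Bbbk$, and $F=\epsilon$. The unit of $K$ is a multiplicative section of $\Pi$ and yields a global coaction, although $\Pi$ is not injective.
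\end{remark}

\begin{thm}\label{th:KL}
If $F:K\to\Lambda$ is dual star injective, then $\prho=\sigma t$ is a partial coaction of $K$ on $A$. It is global if and only if $\Pi$ is an isomorphism.
\end{thm}

\begin{proof}
Axiom (PC2) is clear, and (PC1) follows from $I\ot\epsilon=\epsilon\Pi$ and $\epsilon t=I$. Consider the idempotent $p=\sigma(1)=\prho(1_A)$. By linearity $\sigma\Pi$ is multiplication by $p$, so $\ker\Pi=(1-p)$. This gives the last assertion once (PC3) is proved.

A commutative ring embeds in the product of its localizations at prime ideals. So it suffices to check (PC3) after applying an algebra map $(\omega,g,g'):A\ot K\ot K\to R$ with $R$ local. Each pair $(\omega,g):A\ot K\to R$ then sends $p$ to $0$ or to $1$. In the first case it kills $\prho(A)$. In the second case it factors through $\Pi$, and so it is an arrow of the groupoid $\Alg(\Lambda,R)$, going from $\omega$ to $\omega g:=(\omega,g)\prho$. All arrows arise in this way. By (DS1) the assignment $(\omega,g)\mapsto g$ is a functor, so
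\begin{equation}\label{eq:triangle}
(\omega,g)(\omega g,g')=(\omega,gg'),\qquad (\omega,g)^{-1}(\omega,gg')=(\omega g,g'),
\end{equation}
each identity holding whenever the two pairs on its left are arrows.

If $(\omega,g)$ is not an arrow, both sides of (PC3) are sent to $0$. If it is an arrow, they are sent to the values of $(\omega g,g')$ and of $(\omega,gg')$ on $\prho(a)$. By \eqref{eq:triangle}, either neither of these two pairs is an arrow, or both are arrows with the same endpoint. In either case the values agree.
\end{proof}

\subsection{The skew pairing}

Fix a dual pairing between $H$ and $K$. It turns a commutative $K$-comodule algebra $B$ into an $H$-module algebra, by $h\tr b=(I\ot\bk{h,-})\delta(b)$.

\begin{lemma}\label{le:pairing}
The formula $\sk{b\ot\xi}{ch}=bc\bk{h,\xi}$ defines a skew pairing between $B\ot K$ and $B\# H$.
\end{lemma}

\begin{proof}
This is the $B$-bilinear extension of $\bk{-,-}$. That gives the first part of (SP1), as well as (SP4) and, since $K$ is commutative, (SP3). As $\sk{t(b)}{h}=h\tr b$, we also have
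\[
\sk{t(b)x}{ch}=c(h_{(1)}\tr b)\sk{x}{h_{(2)}}=\sk{x}{chb}.
\]
For (SP2), take $x=b\ot\xi$ and $m=ck$, and write $\ell c=\sum c_ih_i$. The two sides are $\sum bc_i\bk{h_ik,\xi}$ and $\sum bc_i\bk{h_i,\xi_{(1)}}\bk{k,\xi_{(2)}}$, which are equal.
\end{proof}

\begin{thm}\label{th:pairing}
Let $A$ carry a partial action of $H$ and a partial coaction of $K$ such that $h\cdot a=(I\ot\bk{h,-})\prho(a)$, and put $p=\prho(1_A)$. Then
\[
\sk{p(a\ot\xi)}{b\# h}=ab\,(h_{(1)}\cdot1_A)\bk{h_{(2)},\xi}
\]
defines a skew pairing between $\psplit$ and $\psmash$.
\end{thm}

\begin{proof}
Let $(B,e)$ be a globalization of the partial coaction. Applying $I\ot\bk{h,-}$ to $\prho(a)=(e\ot1)\delta(a)$ shows that it is also a globalization of the partial action. With $\Lambda=B\ot K$ and $L=B\# H$, Theorems~\ref{th:split} and~\ref{th:smash} identify our two Hopf algebroids with the quotient $p\Lambda$ and the corner $eLe$. Since $p=s(e)t(e)$, the pairing of Lemma~\ref{le:pairing} satisfies, by (SP1),
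\[
\sk{px}{\ell}=\sk{x}{e\ell e}\in eB\qquad(x\in\Lambda,\ \ell\in L).
\]
So its restriction to $\Lambda\ot eLe$ takes values in $A$ and factors through $p\Lambda\ot eLe$. The structure maps of $p\Lambda$ and $eLe$ are induced by those of $\Lambda$ and $L$, so the axioms are inherited. The only one that changes is the first half of (SP4), because the unit of $eLe$ is $e$. Here $\sk{px}{e}=\sk{x}{e}=e\epsilon(x)$, which is the counit of $p\Lambda$ at $px$. Finally,
\[
\sk{p(a\ot\xi)}{b\# h}=\sk{a\ot\xi}{b(h_{(1)}\cdot1_A)h_{(2)}}=ab\,(h_{(1)}\cdot1_A)\bk{h_{(2)},\xi}.\qedhere
\]
\end{proof}

\section{Conclusions and outlook}\label{se:conclusions}

Both Hopf algebroids come from global ones by restriction to an idempotent $e$ of the base algebra.
\begin{center}
\begin{tabular}{c|c|c}
 & global, over $B$ & partial, over $A=eB$\\ \hline
action of $H$ & $L=B\# H$ & the corner $\psmash=eLe$\\ \hline
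coaction of $K$ & $\Lambda=B\ot K$ & the quotient $\psplit=s(e)t(e)\Lambda$
\end{tabular}
\end{center}
The two rows remain in duality because the projections $\ell\mapsto e\ell e$ and $x\mapsto s(e)t(e)x$ are transposes of each other.

Partial (co)actions on coalgebras are also studied in \cite{BV}, and their globalizations are investigated in \cite{CQ}. It would be natural to look for a version of Lemma~\ref{le:corner} in that setting. We have not pursued this here.

\end{document}
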